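\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\setC}{\mathbb{C}}
\newcommand{\setZ}{\mathbb{Z}}
\newcommand{\setN}{\mathbb{N}}
\newcommand{\setP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title[Poincar\'e series and the Casson bound]{Poincar\'e series and the Casson bound for the geometric genus, in characteristic zero and $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a Seifert homology sphere into which any number of trefoil complements have been spliced, subject to the semigroup condition. We prove that the normalized Casson invariant is the largest geometric genus of a complex surface singularity with this link. No assumption is made on the analytic structure. In positive characteristic the situation is opposite. For every prime $p$ we construct hypersurface singularities with unimodular graph which exceed the Casson bound, and arbitrarily many with one and the same graph and pairwise different geometric genera.
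\end{abstract}

\section{Introduction}

The identity $Z=P$ of Campillo, Delgado and Gusein-Zade \cite{CDG}, in the form given by N\'emethi \cite{N08}, expresses the Poincar\'e series of a normal surface singularity through its resolution graph $\Gamma$. The interest in its limits comes from a more basic question: how far does $\Gamma$ control the geometric genus $p_g$?

Suppose that the link $\Sigma$ is an integral homology sphere, with Casson invariant $\lambda(\Sigma)$. The expected value of $p_g$ is then
$$c(\Gamma):=-\lambda(\Sigma)-(K^2+|\cV|)/8,$$
where $K$ is the canonical cycle and $\cV$ the set of vertices. Neumann and Wahl \cite{NW90} conjectured $p_g=c(\Gamma)$ for complete intersections, and N\'emethi and Okuma \cite{NO09} proved this for singularities of splice type. We are concerned with two further predictions.
\begin{enumerate}
\item[(A)] $p_g\le c(\Gamma)$ for \emph{every} analytic structure.
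\item[(B)] If the graph of a hypersurface singularity is a tree of rational curves, then it determines $p_g$.
\end{enumerate}

Statement (A) is the homology sphere case of the inequality conjectured by N\'emethi and Nicolaescu \cite{NN}. The counterexamples to that inequality in \cite{LMN} have $H_1(\Sigma,\setZ)\ne0$. For graphs with one node, (A) follows from \cite{Pi,NW90}. N\'emethi and Okuma \cite{NO17} classified the analytic structures on one particular graph with two nodes, and (A) holds there. Statement (B) is a part of the conjecture of Mendris and N\'emethi \cite{MN}; see \cite{MN,NS} for families in which it holds.

Our first result, Theorem \ref{TH0}, proves (A), with equality attained, for a class of graphs with arbitrarily many nodes. One node is unrestricted, and the others are adjacent to it and carry two leaves of weights $2$ and $3$. The graph of \cite{NO17} belongs to this class. The proof compares $P$ with $Z$ at the central node. Characteristic zero is essential in one lemma, (\ref{dich}).

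Our second result, Theorem \ref{THp}, shows that the restriction on the characteristic is necessary. Both (A) and (B) make sense over any algebraically closed field, and \emph{both fail for hypersurfaces in every positive characteristic}. In fact (B) fails already on the graphs of Brieskorn spheres, where the number of values of $p_g$ is unbounded. The construction generalizes Laufer's pair $y^2=z^3+s^{18}$, $y^2=z(s^4+z^6)$ of complex singularities with the same link and different $p_g$. That pair rests on a torsion line bundle on an elliptic curve (cf. \cite{N99,Ok}). In characteristic $p$, cuspidal rational curves carry such bundles too.

We do not settle (A) for all graphs, and we do not decide (B) over $\setC$.

\section{Notations and preliminaries}

\subsection{The graph}
Throughout, $\Gamma$ is a negative definite tree of smooth rational curves $E_v$, $v\in\cV$, with $\det\Gamma=1$. The determinant of a graph means that of minus its intersection matrix. We write $\delta_v$ for the valency of $v$, and call $v$ a node if $\delta_v\ge3$. The dual cycles satisfy $(E_v^*,E_w)=-\delta_{vw}$, and $[v,w]$ is the path joining $v$ and $w$. We let $0\in\setN$.

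The following facts are standard \cite{EN,NW05}. The $E_w$-coefficient of $E_v^*$ is
\begin{equation}\label{mvw}
m_{vw}=\det(\Gamma\setminus[v,w]).
\end{equation}
The splice diagram is obtained by suppressing the vertices of valency two. The weight of an edge at a node $v$ is the determinant of the corresponding component of $\Gamma\setminus v$. The weights around a node are pairwise coprime, and the diagram determines $\Gamma$ up to blow ups. The string between two adjacent nodes has determinant equal to the product of the two weights on the edge, minus the product of the weights adjacent to it.

On normal surfaces we use Mumford's intersection numbers. At a point obtained by contracting a graph $\Gamma'$, the local intersection numbers lie in $(\det\Gamma')^{-1}\setZ$. If all the curves of $\Gamma'$ except $E_v$ are contracted, then the image of $E_v$ has self-intersection
\begin{equation}\label{schur}
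-\det\Gamma'/\det(\Gamma'\setminus v).
\end{equation}

\subsection{The two series}
For $v\in\cV$ let $P^v(t)$ be the Poincar\'e series of the filtration of $\cO_{X,o}$ by the vanishing order along $E_v$, and set
$$Z^v(t):=\prod_{w\in\cV}(1-t^{m_{vw}})^{\delta_w-2}.$$
These are the one-variable reductions of the series $P$ and $Z$ of \cite{N08}. We use the semigroup condition of \cite{NW05} through the following result.

\begin{theorem}\label{model}\cite{NW05,NO09}
Assume that the splice diagram of the minimal graph $\Gamma$ satisfies the semigroup condition. Then there is a complex singularity $X_0$, of splice type, with graph $\Gamma$ and the following properties.
\begin{enumerate}
\item For each end vertex $w$ there is an `end-curve function', whose divisor is the sum of $E_w^*$ and a smooth transversal cut of $E_w$.
\item $P^v=Z^v$ for each node $v$.
\item $p_g(X_0)=c(\Gamma)$.
\end{enumerate}
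\end{theorem}

\subsection{The number $c(\Gamma)$ for two nodes}\label{twonode}
Fix a prime $p$. For $\rho$ prime to $p$ set
$$G(\rho):=\setN\setminus\langle p,\rho\rangle,\qquad
g(\rho,a):=\sum_{i\in G(\rho)}\Big\lfloor\frac{ia}{p\rho}\Big\rfloor .$$
Thus $g(\rho,a)$ is the geometric genus of the Brieskorn singularity with exponents $p,\rho,a$. One has $|G(\rho)|=(p-1)(\rho-1)/2$ and, by \cite{BS},
\begin{equation}\label{gaps}
\sum_{i\in G(\rho)}i=\frac{(p-1)(\rho-1)(2p\rho-p-\rho-1)}{12}.
\end{equation}

Let $\Gamma(r,a;m,b)$ be the graph whose splice diagram has two nodes. The first has leaves of weights $p,r$ and weight $a$ on the connecting edge. The second has leaves of weights $p,m$ and weight $b$ on that edge. We allow $m=1$, in which case the second node disappears and we get the graph of the Brieskorn sphere $\Sigma(p,r,a)$. Then
\begin{equation}\label{casson}
c(\Gamma(r,a;m,b))=g(r,a)+g(m,b)+|G(r)|\cdot|G(m)|.
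\end{equation}
Indeed, $c=p_g$ for Brieskorn spheres \cite{NW90}, and $\lambda$ is additive under splicing \cite{BN}. By \cite[\S6]{NW05}, $K^2+|\cV|$ is additive up to the term $-2b_1b_1'$, where $b_1=2|G(r)|$ and $b_1'=2|G(m)|$ are the first Betti numbers of the fibers of the two knots.

\section{The upper bound over $\setC$}

\subsection{The statement}
\begin{definition}
A splice diagram is of {\bf trefoil type} if it has a node $N$ such that every other node is adjacent to $N$, has valency three, and carries two leaves of weights $2$ and $3$.
\end{definition}

\begin{theorem}\label{TH0}
Assume that the splice diagram of $\Gamma$ is of trefoil type and satisfies the semigroup condition. Then every complex normal surface singularity $X$ with graph $\Gamma$ satisfies
$$p_g(X)\le c(\Gamma).$$
Thus the singularities of splice type have the largest geometric genus on this topological type.
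\end{theorem}

We work on the minimal good resolution, and use the same letter for a node, its curve, and the images of that curve. Let $\alpha_1,\dots,\alpha_n$ be the weights at $N$, and $\Gamma_l$ the corresponding components of $\Gamma\setminus N$. Set $A=\prod_l\alpha_l$ and $A_l=A/\alpha_l$.

Let $T$ be the set of those $l$ for which $\Gamma_l$ contains a node $N_l$. For $l\in T$ let $a_l$ be the weight at $N_l$ towards $N$, and let $D_l=a_l\alpha_l-6A_l$ be the determinant of the string between $N_l$ and $N$. The semigroup condition at $N$ says that $\alpha_l\in\langle2,3\rangle$, that is, $\alpha_l\ge2$. The vanishing orders along $N$ and $N_l$ are denoted by $\nu$ and $\nu_l$.

\subsection{Local indices}\label{indices}
Contract each $\Gamma_l$ to a point $Q_l$. Then $N^2=-1/A$ by (\ref{schur}). For $0\ne\varphi\in\cO_{X,o}$ write $\dv\varphi=\nu(\varphi)N+S_\varphi$ on this surface, and set
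$$i_l(\varphi):=\alpha_l\,(S_\varphi,N)_{Q_l}\in\setN .$$
Since $(\dv\varphi,N)=0$, we have
\begin{equation}\label{degree}
\nu(\varphi)=\sum_lA_l\,i_l(\varphi)+A\,z(\varphi),
\end{equation}
where $z(\varphi)\in\setN$ counts the intersections of $S_\varphi$ and $N$ away from the points $Q_l$.

If $\nu(\varphi)=\nu(\psi)$, then $\varphi/\psi$ restricts to a rational function on the normalization $\setP^1$ of $N$. Its order at a point $Q$ is $(S_\varphi,N)_Q-(S_\psi,N)_Q$.

\begin{lemma}\label{dich}
Fix $l\in T$. If some non-unit $\varphi$ has $i_l(\varphi)=0$, then no function $\psi$ has $i_l(\psi)=1$.
\end{lemma}

\begin{proof}
Suppose that both $\varphi$ and $\psi$ exist. The strict transform of $\{\varphi=0\}$ misses the curves of $\Gamma_l$. Let $\widetilde S$ be the strict transform of $\dv\psi$. The pull-back of $N$ to the resolution is $E_N^*/A$, so (\ref{mvw}) gives
$$1=i_l(\psi)=\sum_{w\in\Gamma_l}\det(\Gamma_l\setminus[w,N])\,(\widetilde S,E_w)+\alpha_l\,\kappa .$$
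Here $\kappa$ is the local intersection number of $\widetilde S$ and $N$ at the point where $N$ meets $\Gamma_l$. Hence $\widetilde S$ meets $\Gamma_l$ exactly once, transversally, at a smooth point $q$ of the exceptional divisor. This point lies on a curve $E_w$ for which $\Gamma':=\Gamma_l\setminus[w,N]$ has determinant $1$.

If $w$ were $N_l$, or on one of its two legs, then $\Gamma'$ would have a component of determinant $2$ or $3$. So $w$ lies strictly between $N_l$ and $N$. In particular $\Gamma'$ is connected and non-empty.

Starting again from the resolution, contract only $\Gamma'$, to a point $Q$ of a surface $X'$. Let $E$ be the image of $E_w$, and let $e,e'>0$ be the orders of $\varphi,\psi$ along it. Near $Q$ we have $\dv\varphi=eE$ and $\dv\psi=e'E$.

The link of $(X',Q)$ is an integral homology sphere. It has no non-trivial cyclic cover, so the local class group is torsion free, and $E$ is Cartier at $Q$. If $E$ were smooth at $Q$, then $X'$ would be smooth as well, contradicting the minimality of the good resolution. Thus $(E,Q)$ is a singular branch. Consequently, every element of $\cO_{E,Q}$ has vanishing derivative at $Q$ on the normalization $E_w$.

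The function $\psi^e/\varphi^{e'}$ is a unit of $\cO_{X',Q}$. Its restriction to $E_w=\setP^1$ has a zero of order $e$ at $q$. Its only other zero or pole is at the point leading to $N$. So this restriction is $u^e$ for a coordinate $u$ with $u(Q)\ne0,\infty$. Its derivative at $Q$ is non-zero, a contradiction.
\end{proof}

\subsection{Comparison of $P^N$ and $Z^N$}
Let $H_X(k)$ be the codimension of $\{\nu\ge k\}$ in $\cO_{X,o}$, and let $X_0$ be as in (\ref{model}).

\begin{proposition}\label{central}
$H_X(k)\le H_{X_0}(k)$ for infinitely many $k>0$.
\end{proposition}

\begin{proof}
For $l\notin T$ set $I_l=I_l^0=\{0,\dots,\alpha_l-1\}$. For $l\in T$ set
$$I_l^0=\big(\{0,\dots,\alpha_l-1\}\setminus\{1\}\big)\cup\{\alpha_l+1\},$$
so that $I_l^0+\alpha_l\setN=\langle2,3\rangle$. Let $T'\subset T$ consist of those $l$ for which $i_l$ takes the value $1$ on $X$. Put $I_l=\{1,\dots,\alpha_l\}$ for $l\in T'$, and $I_l=I_l^0$ for $l\in T\setminus T'$.

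Each $I_l$ is a complete residue system modulo $\alpha_l$. By (\ref{dich}), every non-zero non-unit satisfies $i_l(\varphi)\in I_l+\alpha_l\setN$. Define
$$F(t)=\prod_l\sum_{i\in I_l}t^{A_li},\qquad F_0(t)=\prod_l\sum_{i\in I^0_l}t^{A_li}.$$
By (\ref{mvw}), $Z^N=F_0/(1-t^A)^2$. By (\ref{model}) this is the series $P^N$ of $X_0$.

Any $k>0$ can be written uniquely as $k=\sum_lA_li_l+Ad$ with $i_l\in I_l$ and $d\in\setZ$. By (\ref{degree}), if $\nu(\varphi)=k$ then $i_l(\varphi)\in i_l+\alpha_l\setN$. Thus
$$\sum_Q(S_\varphi,N)_Q\,Q-\sum_l(i_l/\alpha_l)\,Q_l$$
is an effective integral divisor of degree $d$ on $\setP^1$. For two such functions, the divisors differ by the divisor of their quotient. Hence $\{\nu\ge k\}/\{\nu>k\}$ has dimension at most $\max(0,d+1)$. In other words, coefficientwise,
\begin{equation}\label{coef}
P^N_X\le \epsilon+F/(1-t^A)^2,
\end{equation}
where $\epsilon=0$ if $T'=\emptyset$ and $\epsilon=1$ otherwise. If $T'=\emptyset$ then $F=F_0$ and we are done.

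Assume $T'\ne\emptyset$. For $l\in T'$ the sets $I_l$ and $I_l^0$ have the same sum, while the sum of the squares is larger by $2\alpha_l$ for $I_l^0$. Therefore
$$F(e^{-h})-F_0(e^{-h})=-A\Big(\sum_{l\in T'}A_l^2\Big)h^2+O(h^3).$$
So the integral power series $(F-F_0)/\big((1-t)(1-t^A)^2\big)$ tends to $-\infty$ as $t\nearrow1$. Infinitely many of its coefficients are thus at most $-1$. Summing the coefficients in (\ref{coef}) gives the claim.
\end{proof}

\subsection{Proof of (\ref{TH0})}
We refine the filtration by the valuations $\nu_l$, and compare with monomials in the end-curve functions of $X_0$, as in \cite[\S5]{NW05}.

Let $Y$ be obtained by contracting all the exceptional curves other than the nodes. It has cyclic quotient singularities, so $p_g=h^1(\cO_Y)$. On $Y$ we have
\begin{equation}\label{onY}
(N,N_l)=1/D_l,\qquad N_l^2=-\alpha_l/(6D_l).
\end{equation}
Fix a large constant $L$. Then choose $k\gg L$ as in (\ref{central}), and integers $k_l$ with $L\le\alpha_lk_l-6k<L+\alpha_l$. Set $B=kN+\sum_{l\in T}k_lN_l$.

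We have $-(B,N_l)\ge L/(6D_l)$ and $-(B,N)=k/A+O(L)$. Hence $-B-K_Y$ is nef, and $H^1(\cO_Y(-B))=0$ by the local vanishing theorem \cite{Sa}. So the ideal
$$J=\{\varphi:\ \nu(\varphi)\ge k,\ \ \nu_l(\varphi)\ge k_l\ \text{ for all } l\in T\}$$
has codimension $p_g+\chi(\cO_Y/\cO_Y(-B))$. The last term depends only on $\Gamma$ and $B$, because the sheaf is filtered by line bundles on the nodes whose degrees are read from the graph. It is therefore enough to show that the codimension of $J$ for $X$ is at most that for $X_0$.

We pass from $\{\nu\ge k\}$ to $J$ by raising the $\nu_l$ one after the other, one unit at a time. In view of (\ref{central}), it suffices to compare the quotients at a single step, from $\nu_l\ge q$ to $\nu_l\ge q+1$, where $q<k_l$.

Let $\nu(\varphi)\ge k$ and $\nu_l(\varphi)=q$. Let $i/6$ be the total intersection number, on $Y$, of $N_l$ with the strict transform of $\dv\varphi$ away from the point $N\cap N_l$. We claim that
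\begin{equation}\label{step}
i\in\langle2,3\rangle,\qquad a_li\equiv q \pmod 6,\qquad D_l\,i\le\alpha_lq-6k .
\end{equation}
The first condition holds because the other singular points on $N_l$ have orders $2$ and $3$. The second is (\ref{degree}) written for the node $N_l$. The third follows from (\ref{onY}) and $(\dv\varphi,N_l)=0$.

For fixed $q$, the number $i$ is equivalent to the vanishing order of the leading term of $\varphi$ at $N\cap N_l$. So the dimension of the quotient at this step is the number of values of $i$ which occur. It remains to show that on $X_0$ every solution of (\ref{step}) occurs.

Given such an $i$, put $j=(q-a_li)/6$. The inequality in (\ref{step}) reads $A_li+\alpha_lj\ge k$. Since $i<L+\alpha_l$, the integer $j$ tends to infinity with $k$.

A monomial in the two end-curve functions of $\Gamma_l$ realizes the value $i$, with $(\nu_l,\nu)=(a_li,A_li)$. Each of the other end-curve functions contributes $0$ to $i$, and has $(\nu_l,\nu)=(6\ell,\alpha_l\ell)$. Here, for $l'\ne l$, we have $\ell=A_l/\alpha_{l'}$ if $l'\notin T$, and $\ell=2A_l/\alpha_{l'}$ or $3A_l/\alpha_{l'}$ if $l'\in T$. These numbers $\ell$ have greatest common divisor $1$. Hence, for $k\gg L$, we can write $j$ as a combination of them in which every coefficient is as large as we wish in terms of $L$.

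The product $\varphi$ of the two monomials has $\nu_l=q$, $\nu\ge k$, and the prescribed value $i$. For $l'\in T\setminus\{l\}$ it satisfies $\alpha_{l'}\nu_{l'}(\varphi)-6\nu(\varphi)=D_{l'}i_{l'}(\varphi)$. The right hand side is large by our choice of exponents, so $\nu_{l'}(\varphi)\ge k_{l'}$. Thus $\varphi$ lies in the ideal reached at the given step. This ends the proof, since $p_g(X_0)=c(\Gamma)$. \hfill$\square$

\section{Hypersurfaces in positive characteristic}

\subsection{The family}
Let $\Bbbk$ be algebraically closed of characteristic $p>0$. Fix integers $r\ge2$, $m\ge1$, $a$ and $b>p$, such that each of the triples $(p,r,a)$ and $(p,m,b)$ is pairwise coprime. Let $\beta$ be a positive integer with
\begin{equation}\label{beta}
\beta\equiv m \ (\mathrm{mod}\ p),\quad \gcd(\beta,m)=1,\quad k_1:=a-pr\beta>0,\quad k_2:=b\beta-pm>0 .
\end{equation}
Give $s,z,y$ the weights $\beta$, $p$ and $e:=m+(r-1)\beta$, and write $x:=s^p-z^\beta$. Choose a monomial $M$ in $s,z$ of degree $a-p\beta$. It exists because $a-p\beta>p\beta$. Define $X_\beta$ by
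\begin{equation}\label{eqn}
y^p=z^{m-\beta}(s^{pr}-x^r)+z^mM+s^{b-p}x^r .
\end{equation}
The first term on the right is a polynomial, since $z^\beta$ divides $s^{pr}-x^r$. The three terms have degrees $pe$, $pe+k_1$ and $pe+k_2$.

\begin{theorem}\label{THp}
$(X_\beta,o)$ is an isolated hypersurface singularity. Its graph is $\Gamma=\Gamma(r,a;m,b)$, independently of $\beta$, and
$$p_g(X_\beta)=c(\Gamma)+\frac{(p^2-1)(r-1)(m-\beta)}{12}.$$
\end{theorem}

\subsection{Weighted blow ups}
The next lemma is standard, cf. \cite{TW}. We include the argument because some stabilizers below are non-reduced.

Give $x_1,x_2,x_3$ positive weights $w_i$ with greatest common divisor $1$. Let $f\in\Bbbk[[x_1,x_2,x_3]]$ have initial form $f_d$, and assume that $R=\Bbbk[x_1,x_2,x_3]/(f_d)$ is a domain in which no $x_i$ is zero. Let $\cF$ be the weight filtration on the local ring of $V=\{f=0\}$.

The extended Rees algebra $\bigoplus_{j\in\setZ}\cF(j)\tau^{-j}$, with $\deg\tau=-1$, has quotient $R$ modulo $\tau$. Let $W$ be the open part of its spectrum where some $x_i\tau^{-w_i}$ is non-zero. The weighted blow up is $V^+=W/\Gm$, with exceptional curve $C=\Proj R$. Where a homogeneous function $\phi$ of degree $n$ is invertible, $V^+$ is the quotient of the slice $\{\phi=1\}$ by $\mu_n$. We write $H^2(R)$ for the graded local cohomology of $R$ at the origin.

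\begin{lemma}\label{blow}
\begin{enumerate}
\item $H^1(\cO_{V^+})$ has a finite filtration with quotients $H^2(R)_j$, $j\ge0$.
\item Assume that $\Spec R$ is smooth along an orbit with stabilizer $\mu_n$. At the corresponding point, $V^+$ is formally a toric quotient $\mathbb A^2/\mu_n$ with weights prime to $n$, and $C$ is one of the axes. This point is resolved by a string of determinant $n$.
\item If $V^+$ is normal, then $C^2=-d/(w_1w_2w_3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cO(j)$ be the degree $j$ part of $\cO_W$. Multiplication by $\tau$ gives
$$0\to\cO(j+1)\to\cO(j)\to\cO_C(j)\to0 .$$
Since $R$ has depth two, $H^0(\cO_C(j))=R_j$, and $\cF(j)$ maps onto it. Moreover $H^1(\cO_C(j))=H^2(R)_j$, while $H^1(\cO(j))=0$ for $j\gg0$. This proves (1).

For (2), choose a Laurent monomial $\phi$ of degree $n$ in the coordinates which are non-zero on the orbit. It maps the orbit isomorphically onto $\Gm$. So $\{\phi=1\}$ cuts out on $\Spec R$ a curve which is smooth at its point on the orbit. This curve is the divisor $\tau=0$ of the slice. Hence the slice is regular there, with parameters $\tau$ and an eigenfunction $\theta$ of $\mu_n$. A subgroup fixing $\theta$ would fix every $x_i$ on this curve, so the weight of $\theta$ is prime to $n$.

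Finally, if $j$ is divisible by the $w_i$, then $\cO(j)=\cO(-jC)$ is a line bundle of degree $jd/(w_1w_2w_3)$ on $C$. This gives (3).
\end{proof}

\begin{lemma}\label{bries}
Let $p,\rho,k$ be pairwise coprime positive integers, and let $\gamma$ be a divisor of $k+p\rho$. Consider a germ
$$V=\{\eta^p=c_1\xi^\rho+c_2\zeta^k+\text{terms of higher weight}\},\qquad c_1c_2\ne0,$$
where $\xi,\eta,\zeta$ have weights $pk,\rho k,p\rho$. Assume that $V$ is preserved by the action of $\mu_\gamma$ with weights $(p,\rho,-1)$. Then:
\begin{enumerate}
\item $V/\mu_\gamma$ is normal. The exceptional curve of $V^+/\mu_\gamma$ is a smooth rational curve $N$ with $N^2=-\gamma/(p\rho k)$.
\item $V^+/\mu_\gamma$ is smooth except for toric points of orders $p,\rho,k$ on $N$. The strict transform of $\{\zeta=0\}$ is the second axis at the point of order $k$.
\item $p_g(V/\mu_\gamma)=\#\{(i,l):\ i\in G(\rho),\ 1\le l\le ik/(p\rho),\ \gamma\mid i+l\}$.
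\end{enumerate}
\end{lemma}

\begin{proof}
Note that $\gamma$ is prime to $p\rho k$. As $p\nmid\rho k$, the initial form defines a surface $\Spec R$ which is smooth off the origin. The functions $\eta^p,\xi^\rho,\zeta^k$ identify $\Proj R$ with a line. The orbits $\eta=0$, $\xi=0$, $\zeta=0$ have stabilizers of orders $p,\rho,k$, and the other orbits are free. Along $\zeta=0$ one may take $\theta=\zeta$ in the previous proof. So for $\gamma=1$, (1) and (2) follow from (\ref{blow}).

After the automorphism $\varepsilon\mapsto\varepsilon^k$ of $\mu_\gamma$, the action has weights $(pk,\rho k,p\rho)$. Modulo $\Gm$, it therefore multiplies $\tau$ by $\varepsilon$ and fixes the other coordinates on $W$. In the local models, the quotient replaces $\tau$ by $\tau^\gamma$. This preserves the orders of the toric points and multiplies $N^2$ by $\gamma$.

Toric points are rational, so $p_g(V/\mu_\gamma)$ is the sum of $\dim H^2(R)_j$ over the $j\ge0$ divisible by $\gamma$. As $R$ is free over $\Bbbk[\xi,\zeta]$, the space $H^2(R)$ has the basis
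$$\eta^c\xi^{-h}\zeta^{-l},\qquad 0\le c<p,\quad h,l\ge1 .$$
The number $i=c\rho-hp$ runs once through $\setZ\setminus\langle p,\rho\rangle$. The degree of the basis element is $ik-lp\rho$, which is congruent to $(i+l)k$ modulo $\gamma$. This proves (3).
\end{proof}

\subsection{The graph of $X_\beta$}\label{graph}
Let $R$ be defined by the initial form $y^p=f_0$ of (\ref{eqn}), where $f_0=z^{m-\beta}(s^{pr}-x^r)$. Since $p\mid m-\beta$,
$$\partial f_0/\partial z=r\beta\,z^{m-1}x^{r-1}\ne0 .$$
Hence $R$ is a domain, and $\Spec R$ is smooth where $zx\ne0$. The stabilizers are trivial there. Indeed, either $s\ne0$ or $y\ne0$, and both $\beta$ and $e\equiv mr$ are prime to $p$.

The substitution $s=u+v^\beta$, $z=v^p$, $y=v^{m-\beta}(s^r-u^r)$ embeds $R$ into $\Bbbk[u,v]$, graded by $\deg u=\beta$, $\deg v=1$. So $C=\Proj R$ is rational.

By (\ref{blow}), the surface $X_\beta^+$ and the curve $C$ are smooth along $C$, except possibly at $Q_1=\{x=0\}$ and $Q_2=\{z=0\}$. Both points lie in the chart $s\ne0$. This chart is the quotient of
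$$y^p=z^{m-\beta}(1-x^r)+\tau^{k_1}z^mM(1,z)+\tau^{k_2}x^r,\qquad x=1-z^\beta,$$
by $\mu_\beta$, acting on $(z,y,\tau)$ with weights $(p,m,-1)$.

Over $Q_1$ the action is free. At the point with $z=1$ take the coordinates $x$, $\tau$ and $\eta=y-z^{(m-\beta)/p}$. The equation becomes
$$\eta^p=-x^r+\tau^{k_1}+\text{terms of higher weight}.$$
This is (\ref{bries}) with $(\rho,k,\gamma)=(r,k_1,1)$. Over $Q_2$ the equation is
$$y^p=rz^m+\tau^{k_2}+\text{terms of higher weight},$$
which is (\ref{bries}) with $(\rho,k,\gamma)=(m,k_2,\beta)$. In both cases $C=\{\tau=0\}$, and the arithmetic hypotheses follow from (\ref{beta}). Therefore $X_\beta^+$ is normal and $X_\beta$ has an isolated singularity. By (\ref{blow}), $C^2=-1/\beta$ on $X_\beta^+$.

Resolve $Q_1$ and $Q_2$ as in (\ref{bries}), with graphs $\Gamma_1,\Gamma_2$ and central curves $N_1,N_2$. We get a tree $\Gamma$ of smooth rational curves. The curve $N_1$ has legs of determinants $p,r$, the curve $N_2$ has legs of determinants $p,m$, and they are joined by a string containing $C$. By (\ref{schur}),
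$$\det\Gamma_1=1,\qquad\det\Gamma_2=\beta,\qquad\det\Gamma=1\cdot\beta\cdot\beta^{-1}=1 .$$

To find the two remaining weights, keep only the curves $N_1,C,N_2$ and contract the others. On this surface $(N_i,C)=1/k_i$, and the images of the dual cycles are
$$E_C^*=\beta C+\beta pr\,N_1+pm\,N_2,$$
$$E_{N_1}^*=prk_1N_1+pr\,E_C^*,\qquad E^*_{N_2}=\frac{pmk_2}{\beta}N_2+\frac{pm}{\beta}E_C^* .$$
By (\ref{mvw}),
$$\det(\Gamma\setminus N_1)=pr(k_1+pr\beta)=pra,\qquad \det(\Gamma\setminus N_2)=pm(k_2+pm)/\beta=pmb .$$
So the weights on the connecting edge are $a$ and $b$. Up to blow ups, $\Gamma=\Gamma(r,a;m,b)$.

\subsection{The geometric genus of $X_\beta$}
The Leray sequence gives
$$p_g(X_\beta)=h^1(\cO_{X_\beta^+})+p_g(Q_1)+p_g(Q_2).$$
Apply (\ref{bries})(3). At $Q_2$ write $i+l=\beta h$, so that the conditions become $i/\beta<h\le ib/(pm)$. We obtain
\begin{equation}\label{local}
p_g(Q_1)=g(r,a)-\beta\sum_{i\in G(r)}i,\qquad
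p_g(Q_2)=g(m,b)-\sum_{i\in G(m)}\lfloor i/\beta\rfloor .
\end{equation}

By (\ref{blow})(1), $h^1(\cO_{X_\beta^+})$ is the number of monomials $y^cs^{-j}z^{-h}$, with $0\le c<p$ and $j,h\ge1$, of non-negative degree. This degree is $cm-hp+l\beta$, where $l=c(r-1)-j$. If $l<0$, then $i=cm-hp$ must belong to $G(m)$, and there are $\lfloor i/\beta\rfloor$ choices of $l$. Hence
\begin{equation}\label{middle}
h^1(\cO_{X_\beta^+})=\sum_{i\in G(m)}\lfloor i/\beta\rfloor+U,\qquad
U:=\sum_{c=0}^{p-1}\ \sum_{l=0}^{c(r-1)-1}\Big\lfloor\frac{cm+l\beta}{p}\Big\rfloor .
\end{equation}

Modulo $p$ we have $cm+l\beta\equiv(c+l)m$, and $c+l$ runs from $c$ to $cr-1$. With $\{\cdot\}$ denoting the fractional part, the function
$$\Phi(n)=\sum_{0\le i<n}\Big(\Big\{\frac{im}{p}\Big\}-\frac{p-1}{2p}\Big)$$
has period $p$. As $r$ is prime to $p$, we get $\sum_c(\Phi(cr)-\Phi(c))=0$. So the fractional parts in $U$ have average $(p-1)/(2p)$, and
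\begin{align*}
U&=\frac1p\sum_{c=0}^{p-1}c(r-1)\Big(cm+\beta\,\frac{c(r-1)-1}{2}-\frac{p-1}{2}\Big)\\
&=\frac{(p-1)(r-1)}{12}\Big(2(2p-1)m+\big((r-1)(2p-1)-3\big)\beta-3(p-1)\Big).
\end{align*}
Combining (\ref{local}) and (\ref{middle}) with (\ref{casson}) and (\ref{gaps}), we find
\begin{align*}
p_g(X_\beta)-c(\Gamma)
&=U-\frac{(p-1)(r-1)}{12}\Big((2pr-p-r-1)\beta+3(p-1)(m-1)\Big)\\
&=\frac{(p-1)(r-1)}{12}\,(p+1)(m-\beta).
\end{align*}
This ends the proof of (\ref{THp}). \hfill$\square$

\section{Examples, counterexamples}

\subsection{Example (Brieskorn spheres)}
Take $m=1$, $b=p+1$ and $\beta=1+pj$. For every $j\ge0$ with $pr(1+pj)<a$, the graph of $\Sigma(p,r,a)$ supports, in characteristic $p$, a hypersurface singularity with
$$p_g=g(r,a)-j\,\frac{(r-1)(p^3-p)}{12}.$$
The number of these values tends to infinity with $a$. Thus (B) fails in every positive characteristic, and no invariant of the graph can compute $p_g$ there.

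For $\Sigma(2,3,6n+1)$ in characteristic $2$ we get every integer in the interval $(n/2,n]$. Over $\setC$, all Gorenstein singularities with this elliptic graph have $p_g=n$ by \cite{N99}. For $n=\beta=3$, the initial form of (\ref{eqn}) becomes Laufer's $y^2=z(s^4+z^6)$ after the substitution $y\mapsto y+sz^2$.

\subsection{Example (exceeding the Casson bound)}
Take $\beta=1$, $m\equiv1\pmod p$ with $m>1$, $b=pm+1$ and $a>pr$. Then $p_g-c(\Gamma)$ is positive, and unbounded as $m$ grows. Thus (A) fails in every positive characteristic.

If $\{p,r\}=\{2,3\}$ and $a\in\langle p,m\rangle$, then the graph satisfies the hypotheses of (\ref{TH0}). These hypersurfaces therefore have larger geometric genus than \emph{every} complex singularity with the same graph.

The smallest case is $p=2$, $r=m=3$, $a=b=7$, which is the graph of \cite{NO17}. It consists of two $(-1)$-nodes, each carrying a $(-2)$-leaf and a $(-3)$-leaf, joined through a $(-13)$-curve. Over $\setC$ one has $p_g\le3$. In characteristic $2$, the double point
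$$y^2=z^2x^3+s^5(z^3+x^3),\qquad x=s^2+z,$$
has this graph and $p_g=4$.

If instead $a=pr+1<m$, then $a\notin\langle p,m\rangle$. So in every positive characteristic there are hypersurfaces whose unimodular graph violates the semigroup condition. Compare \cite[Conjecture 1]{NW05}.

\subsection{Example (for $Z\ne P$)}
On the resolution of (\ref{graph}), the filtration associated with $C$ is the weight filtration, since $R$ is a domain. From this and the formula for $E_C^*$ we get
$$P^C(t)=\frac{1-t^{pe}}{(1-t^\beta)(1-t^p)(1-t^e)},\qquad
Z^C(t)=\frac{(1-t^{pr\beta})(1-t^{pm})}{(1-t^{p\beta})(1-t^{r\beta})(1-t^p)(1-t^m)} .$$
Substitute $t=\exp(-h)$. Then $\log(P^C/Z^C)=\beta\,\big(p_g(X_\beta)-c(\Gamma)\big)h^2+O(h^4)$. Hence the reduced identity $Z^C=P^C$ holds only when $m=\beta=1$, and the leading term of its failure is the deviation of $p_g$ from the Casson value, multiplied by $\beta$.

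\begin{thebibliography}{99}
\bibitem{BN} S. Boyer, A. Nicas, \emph{Varieties of group representations and Casson's invariant for rational homology 3-spheres}, Trans. Amer. Math. Soc. 322 (1990).
\bibitem{BS} T. C. Brown, P. J.-S. Shiue, \emph{A remark related to the Frobenius problem}, Fibonacci Quart. 31 (1993).
\bibitem{CDG} A. Campillo, F. Delgado, S. M. Gusein-Zade, \emph{Poincar\'e series of a rational surface singularity}, Invent. Math. 155 (2004).
\bibitem{EN} D. Eisenbud, W. Neumann, \emph{Three-dimensional link theory and invariants of plane curve singularities}, Ann. of Math. Studies 110, 1985.
\bibitem{LMN} I. Luengo-Velasco, A. Melle-Hern\'andez, A. N\'emethi, \emph{Links and analytic invariants of superisolated singularities}, J. Algebraic Geom. 14 (2005).
\bibitem{MN} R. Mendris, A. N\'emethi, \emph{The link of $\{f(x,y)+z^n=0\}$ and Zariski's conjecture}, Compos. Math. 141 (2005).
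\bibitem{N99} A. N\'emethi, \emph{``Weakly'' elliptic Gorenstein singularities of surfaces}, Invent. Math. 137 (1999).
\bibitem{N08} A. N\'emethi, \emph{Poincar\'e series associated with surface singularities}, Singularities I, Contemp. Math. 474 (2008).
\bibitem{NN} A. N\'emethi, L. Nicolaescu, \emph{Seiberg--Witten invariants and surface singularities}, Geom. Topol. 6 (2002).
\bibitem{NO09} A. N\'emethi, T. Okuma, \emph{On the Casson invariant conjecture of Neumann--Wahl}, J. Algebraic Geom. 18 (2009).
\bibitem{NO17} A. N\'emethi, T. Okuma, \emph{Analytic singularities supported by a specific integral homology sphere link}, Methods Appl. Anal. 24 (2017).
\bibitem{NS} A. N\'emethi, B. Sigurdsson, \emph{The geometric genus of hypersurface singularities}, J. Eur. Math. Soc. 18 (2016).
\bibitem{NW90} W. Neumann, J. Wahl, \emph{Casson invariant of links of singularities}, Comment. Math. Helv. 65 (1990).
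\bibitem{NW05} W. Neumann, J. Wahl, \emph{Complex surface singularities with integral homology sphere links}, Geom. Topol. 9 (2005), 757--811.
\bibitem{Ok} T. Okuma, \emph{Numerical Gorenstein elliptic singularities}, Math. Z. 249 (2005).
\bibitem{Pi} H. Pinkham, \emph{Normal surface singularities with $\setC^*$ action}, Math. Ann. 227 (1977).
\bibitem{Sa} F. Sakai, \emph{Weil divisors on normal surfaces}, Duke Math. J. 51 (1984).
\bibitem{TW} M. Tomari, K.-i. Watanabe, \emph{Filtered rings, filtered blowing-ups and normal two-dimensional singularities with ``star-shaped'' resolution}, Publ. Res. Inst. Math. Sci. 25 (1989).
\end{thebibliography}

\end{document}
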